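# A Simple Fully Mergeable Sketch for Relative Error Streaming Quantiles

Claude

*Autonomous unpublished manuscript*

A relative-error quantile summary estimates the rank of a query among $N$ items to within a factor of $1\pm\varepsilon$, failing with probability less than $\delta$. Domes and Veselý [DV26] recently constructed such a summary that is fully mergeable and has size
$$O\big(\varepsilon^{-1}\log(\varepsilon N)\cdot\log\log\delta^{-1}\cdot(\log\log\delta^{-1}+\log\varepsilon^{-1}+\log\log(\varepsilon N))\big).$$
Their sketch divides its memory dynamically among levels, and the hardest part of their proof shows that this division stays within budget.

We give a short proof of their theorem using a sketch that does not divide its memory at all. Each stored item carries one number, its *balance*. When the sketch is full, one left-to-right sweep raises balances at a geometrically increasing rate and compacts the pairs of items that can pay a fixed price. The space bound follows by counting the items that a single sweep leaves uncompacted. The proof also improves the size to
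$$O\big(\varepsilon^{-1}\log(\varepsilon N)\cdot(\log\log\delta^{-1})^2\big),$$
with the same running time. For constant $\delta$, this matches the $\Omega(\varepsilon^{-1}\log(\varepsilon N))$ lower bound for offline summaries.

## 1 Introduction

The *rank* $\mathrm R(y)$ of an item $y$ is the number of input items that are at most $y$. A quantile summary, or sketch, keeps a small part of the input and uses it to estimate ranks.

Two properties make such a sketch especially useful. The first is *relative error*: the estimate may differ from $\mathrm R(y)$ by only $\varepsilon\mathrm R(y)$, so one tail of the distribution is described very precisely. The second is *full mergeability* [Aga+13]: two sketches can be combined into a sketch of both inputs, and the guarantees hold for every tree of such merges. A stream is the special case in which one side of each merge is a single item.

ReqSketch [Cor+23] has both properties and uses space $O(\varepsilon^{-1}\log^{1.5}(\varepsilon N))$ for constant $\delta$. Gribelyuk, Sawettamalya, Wu, and Yu [Gri+25] brought the space close to $\varepsilon^{-1}\log(\varepsilon N)$ for streams. Domes and Veselý [DV26] improved that bound and obtained full mergeability as well.

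### 1.1 Our result

**Theorem 1.** *Let $0<\varepsilon\le1$ and $0<\delta\le 1/8$. There is a randomized, comparison-based, fully mergeable sketch with the following properties. Suppose that it is built from $N$ items of a totally ordered universe $\mathcal U$ by any sequence of updates and merges. Then for each $y\in\mathcal U$, its estimate $\hat{\mathrm R}(y)$ satisfies*
$$\Pr\big[\,|\hat{\mathrm R}(y)-\mathrm R(y)|>\varepsilon\mathrm R(y)\,\big]<\delta .$$
*The sketch occupies*
$$O\big(\varepsilon^{-1}\log(\varepsilon N)\cdot(\log\log\delta^{-1})^2\big)$$
*memory words, and all updates and merges together take time*
$$O\big(N\cdot(\log\log\log\delta^{-1}+\log\log(\varepsilon N)+\log\varepsilon^{-1})\big).$$

The space and time bounds hold for every outcome of the coin tosses, and the algorithm needs no bound on $N$ in advance. Theorem 1 implies the main theorem of [DV26], which is the same statement with a larger space bound. The only probabilistic tool that we cite is Hoeffding's inequality.

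### 1.2 Comparison to previous results and lower bounds

**Previous randomized algorithms.** The table gives each space bound divided by $\varepsilon^{-1}\log(\varepsilon N)$, with $\ell=\log\log\delta^{-1}$.

| Algorithm | Overhead | Fully mergeable? |
|---|---|---|
| ReqSketch [Cor+23] | $\sqrt{\log(\varepsilon N)\log\delta^{-1}}$ | yes |
| [Gri+25] | $\ell^3\log\varepsilon^{-1}\,(\log\varepsilon^{-1}+\log\log N)$ | not known |
| [DV26] | $\ell\,(\ell+\log\varepsilon^{-1}+\log\log(\varepsilon N))$ | yes |
| Theorem 1 | $\ell^2$ | yes |

**Lower bounds and deterministic bounds.** A relative-error summary needs $\Omega(\varepsilon^{-1}\log(\varepsilon N))$ items even when it is computed offline; see [Cor+05, Theorem 2] and [Cor+23, Appendix A]. Theorem 1 removes the $\log\varepsilon^{-1}$ and $\log\log(\varepsilon N)$ terms from the gap to this bound, which was left open in [DV26]. For deterministic comparison-based streaming algorithms, the known bounds are $\Omega(\varepsilon^{-1}\log^2(\varepsilon N))$ [CV20] and $O(\varepsilon^{-1}\log^3(\varepsilon N))$ [ZW07].

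### 1.3 Organization of the paper

The rest of this section credits the ideas that we borrow and fixes the model. Section 2 is an informal overview, on which nothing later depends. Section 3 describes the sketch, Section 4 proves Theorem 1, and Section 5 discusses what remains open.

### 1.4 Further related work

**Additive error.** Buffers of geometrically growing weights, halved at random, were developed in [MRL99; Aga+13; KLL16]. From Karnin, Lang, and Liberty [KLL16] we also take the idea of bounding the error of the top $\Theta(\log\log\delta^{-1})$ levels in the worst case and using concentration only below them. Ivkin et al. [Ivk+22] let all levels share one pool of memory, and their *sweep-compactor* compacts one pair at a time. Storing error information with each item goes back to Greenwald and Khanna [GK01].

**Relative error.** Our rate doubles once per $K$ deposits. This is modeled on the schedule of ReqSketch [Cor+23], in which each section of a buffer is compacted about twice as often as the preceding one. Protecting the smallest items, and counting *important* items and compactions, also come from that paper. The insight that logarithmically many sections can serve all levels together, up to lower-order factors, is due to [Gri+25]. In Lemma 5 we follow [DV26] in applying the concentration bound to sums of predetermined lengths and proving afterwards that these lengths suffice.

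### 1.5 Preliminaries

We use the model of [DV26].

- The input and the sequence of operations do not depend on the coins of the algorithm.
- A memory word holds an item, one of the fixed parameters, or a number with $O(\log N)$ bits. Comparisons and word operations take constant time.
- We write $\log x$ for $\log_2\max(2,x)$.

Equal items are allowed and count as separate items. The stored items form a list, merges concatenate lists, new items are appended, and all sorting is stable. Ties are broken by list position, so two items never change their relative order while they stay in the same buffer.

## 2 Technical overview and comparison to prior work

### 2.1 Paying for compactions level by level

An item on level $h$ has weight $2^h$. A *compaction* replaces two neighboring items $a\le b$ of level $h$ by a random one of them on level $h+1$. The estimate for $y$ changes only if $a\le y<b$, and then by $\pm2^h$. Let $t_h$ count these compactions, and let $R_h\approx\mathrm R(y)/2^h$ count the items at most $y$ that reach level $h$.

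Earlier sketches enforce $t_h\lesssim R_h/K$ on each relevant level, for a section size $K$. Thus each level pays for its own error with its own items. A level may need logarithmically many sections to do so, and one must show that the levels do not all need that much space at once. In [DV26], this takes markers, a counter derived from them, a space allocation strategy, and two potentials governed by eight rules and seven invariants.

### 2.2 Paying from a common budget

We let all levels pay together. A compaction on level $h$ has a price $c_h\approx2^{h(1+1/L)}$, where $L=\Theta(\log\log\delta^{-1})$, and we enforce only
$$c_h t_h\lesssim\frac1K\sum_g c_gR_g .$$
The terms $c_gR_g$ double every $L$ levels. The sum is therefore dominated by the highest $L$ levels reached by items at most $y$, and this weaker inequality is enough.

To enforce it, we scan the pairs of all levels from left to right. If a pair can pay its price, we compact it. Otherwise we deposit an amount $\lambda$ on its left item, and we double $\lambda$ after every $K$ deposits. The doubling has two consequences.

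1. After $O(K\log(\varepsilon N))$ deposits, $\lambda$ covers the price of essentially every pair. So few pairs survive a sweep, which bounds the space.
2. Apart from its tiny initial value, $\lambda$ is at most a $1/K$ fraction of what the sweep has already deposited. So a pair that straddles $y$ collects money $K$ times more slowly than the items to its left do together. Those items absorb only $O(\sum_gc_gR_g)$ over the whole computation, which bounds the error.

A merge simply keeps all items and their balances.

## 3 Description of the algorithm

### 3.1 Basic sketch design

We fix
$$L=3\lceil\log\ln\delta^{-1}\rceil,\qquad K=\lceil168L^2/\varepsilon\rceil,\qquad c_h=2^{h+\lfloor h/L\rfloor}\quad(h\ge0),$$
and call $c_h$ the *price* on level $h$. Note that $c_h\le4^h$. Since $\delta\le1/8$, we have $L\ge6$ and $2^{L/2}\ge\ln\delta^{-1}$.

A sketch stores the number $n$ of items in its input, together with buffers $B_0,B_1,\dots$. An item $x\in B_h$ has *level* $h$, *weight* $2^h$, and a *balance* $s(x)\ge0$.

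The *scale* of the sketch is the least integer $m\ge1$ with $n\le K2^m$. The sketch is *full* if its buffers together contain at least $24Km$ items.

**Merges and updates.** The sketch of a single item holds that item in $B_0$ with balance $0$. To merge two sketches, we add their values of $n$ and unite their buffers level by level, keeping all balances. We then perform sweeps until the result is not full. An update is a merge with a single-item sketch.

**Answering queries.** The estimate $\hat{\mathrm R}(y)$ is the total weight of the stored items that are at most $y$.

### 3.2 The sweep

**(S1)** Sort each buffer and pair its first item with its second, its third with its fourth, and so on. The earlier item of a pair is its *left* item. List the pairs of all levels together, in increasing order of their left items. Set the *rate* $\lambda$ to $4^{-m}$.

**(S2)** Skip the first $K$ pairs and *visit* the others in order. When visiting a pair $(a,b)$ of level $h$, do one of the following.

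- *Deposit.* If $s(a)+\lambda<c_h$, add $\lambda$ to $s(a)$. If the number of deposits in this sweep is now a multiple of $K$, double $\lambda$.
- *Compaction.* Otherwise, *reset* to $0$ the balance of the item that immediately precedes $a$ in the current $B_h$, if there is one. Then remove $a$ and $b$ from $B_h$.

**(S3)** For each pair compacted on a level $h$, choose one of its items by a fair coin and insert it into $B_{h+1}$ with balance $0$. The other item is *evicted*.

### 3.3 Basic observations

Every operation visibly preserves the following properties.

**Observation 1.** *The balance of a level-$h$ item is always less than $c_h$. Between sweeps, the stored items form a sub-multiset of the sketch's input and have total weight $n$.*

## 4 Analysis

Theorem 1 follows from Lemma 2 (space), Lemma 5 (error), and Lemma 6 (time).

### 4.1 The space bound

**Lemma 1 (Progress).** *A sweep evicts at least a quarter of the stored items, and in particular at least $K$ items.*

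*Proof.* Every item outside the compacted pairs is of one of four kinds.

- It has level at least $m$. There are at most $n/2^m\le K$ such items.
- It is unpaired and has level below $m$. There are at most $m$ such items.
- It is in a skipped pair. There are at most $2K$ such items.
- It is in a pair of level $h<m$ that receives a deposit. Then $\lambda<c_h<4^m$ at the visit. The rate reaches $4^m$ after $4Km$ deposits, so there are at most $8Km$ such items.

In total these are at most $12Km$ items, which is at most half of a full sketch. Half of the remaining items are evicted. ∎

**Lemma 2 (The space bound).** *The sketch always occupies $O(K\log(\varepsilon N))=O(\varepsilon^{-1}\log(\varepsilon N)(\log\log\delta^{-1})^2)$ words.*

*Proof.* By Lemma 1, every merge terminates, and it leaves fewer than $24Km$ items. The scale never decreases, so there are fewer than $48Km$ items during a merge. Since $K\ge1/\varepsilon$, we have $m\le\lceil\log(\varepsilon N)\rceil$.

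Every level in use satisfies $2^h\le n$. Balances and rates are therefore multiples of $4^{-m}$ that are smaller than $2n^2$, and each takes $O(1)$ words. There are at most $1+m+\log K=O(Km)$ levels. ∎

### 4.2 The error bound

Fix a query $y$, and let $R=\mathrm R(y)$ be its rank in the final input. We follow all operations in the order in which they are executed, so several sketches may exist at one time.

**Definition 1.** An item is *important* if it is at most $y$. A compaction of $(a,b)$ is *important* if $a\le y<b$. For a sweep, let $\lambda_y$ be the largest rate with which it visits a pair whose left item is important, or $0$ if it visits no such pair.

The following quantities cover all operations performed so far, in all sketches:

- $t_h$ is the number of important compactions on level $h$.
- $R_h$ is the number of important items inserted into level $h$. Creating a single-item sketch counts as an insertion into level $0$. Uniting buffers does not count as an insertion.
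- $\tau$ is the sum of $\lambda_y$ over all sweeps.

The next two lemmas hold for every outcome of the coins. The first bounds $t_h$ in terms of $\tau$, and the second bounds $\tau$.

**Lemma 3 (Important compactions are paid for).** *Between sweeps, every level $h$ satisfies:*

*(a) $c_ht_h\le\tau$;*

*(b) if $R_{h+1}>0$, then $c_h\le\tau$.*

*Proof.* (a) In each existing sketch, take the balance of the last important item of $B_h$, or $0$ if there is none. Let $\sigma_h$ be the sum of these balances. We show that
$$c_ht_h+\sigma_h\le\tau$$
is an invariant. Initially both sides are $0$.

Inserting an item with balance $0$ does not increase $\sigma_h$. Neither does uniting two buffers, because the last important item of the union was the last important item of one of them.

It remains to consider step (S2), which increases $\tau$ by $\lambda_y$. If $B_h$ has no important item, the left side does not change. Otherwise, let $x$ be its last important item and $s(x)$ its balance before the step. There is at most one important compaction on level $h$, since its left item must be $x$.

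- If $x$ stays in $B_h$, then $t_h$ is unchanged and $\sigma_h$ grows by at most $\lambda_y$.
- If $x$ is removed, then the item preceding its pair, if any, becomes the last important item. That item is reset and is not visited afterwards, so $\sigma_h$ drops by $s(x)$. If the compaction is important, then $c_ht_h$ grows by $c_h$, and the compaction rule gives $c_h\le s(x)+\lambda_y$.

In both cases the left side grows by at most $\lambda_y$.

(b) If $R_{h+1}>0$, then some level-$h$ pair with an important left item $a$ was compacted. At that moment, $c_h\le s(a)+\lambda_y$. Each earlier sweep added at most its own $\lambda_y$ to $s(a)$, so $c_h\le\tau$. ∎

**Lemma 4 (The common budget).** *At the end of step (S2) of every sweep,*
$$K\tau\le R+5\sum_hc_hR_h .$$

*Proof.* Consider a sweep of scale $m$ with $\lambda_y>0$, and write $\lambda_y=2^j4^{-m}$. Before the rate reached $\lambda_y$, the sweep made $K$ deposits at each rate $2^i4^{-m}$ with $0\le i<j$. These deposits sum to $K\lambda_y-K4^{-m}$. They all went to important items, because pairs are visited in the order of their left items. Summing over sweeps gives
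$$K\tau\le\sum_{\text{sweeps with }\lambda_y>0}K4^{-m}+\sum_hD_h,$$
where $D_h$ is the total amount deposited on important items of level $h$. We show that the first sum is at most $R$ and that $D_h\le5c_hR_h$.

**The initial rates.** If $\lambda_y>0$, then the left items of the $K$ skipped pairs are important. Charge $4^{-m}$ to each of them.

Fix an input item $z$ and a scale $m$. All sweeps of scale $m$ that charge $z$ occur in the construction of one sketch, namely the last sketch of scale $m$ whose input contains $z$. That input has at most $K2^m$ items, and each of these sweeps evicts at least $K$ of them by Lemma 1. So there are at most $2^m$ such sweeps. Hence each of the $R$ important items is charged at most $\sum_{m\ge1}2^m4^{-m}=1$.

**The deposits.** Fix $h$. Call a reset *costly* if it erases a positive balance of an important level-$h$ item. Any amount counted in $D_h$ is still in an item's balance, or was there when the item left level $h$, or was erased by a costly reset. As balances are below $c_h$, the first two cases account for at most $c_hR_h$. It therefore suffices to show that there are at most $4R_h$ costly resets.

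At most $R_h$ of them come from compactions that remove an important item.

Consider any other costly reset, and let $A$ be the set of important items in its buffer. The compacted pair lies above $y$, so the reset item is the last item of $A$. Pairs start at odd positions, and removing whole pairs preserves this, so $|A|$ is even. Now follow this buffer through later operations. As long as its set of important items remains $A$, the reset item stays at the even position $|A|$. It is then never a left item, and its balance stays $0$. Thus at most one reset of this kind occurs during the lifetime of $A$.

A new nonempty set $A$ arises only through one of three events on level $h$:

1. an important item is inserted;
2. a compaction removes an important item;
3. two buffers that both contain important items are united.

Each of the first two events occurs at most $R_h$ times. So does the third: it decreases the number of level-$h$ buffers containing an important item, and only the first event can increase that number, by one. Altogether there are at most $R_h+3R_h$ costly resets. ∎

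We now turn to the coins. Draw independent uniform signs $X_{h,i}\in\{-1,1\}$ in advance, for all $h\ge0$ and $i\ge1$. Let the $i$-th important compaction on level $h$ keep its left item exactly when $X_{h,i}=1$, and let the other compactions use separate coins. Whether a compaction is important is determined before its coin is read, and no coin is read twice. So this is a faithful simulation of the algorithm. Define
$$\mathrm{Err}_h=2^h\sum_{i=1}^{t_h}X_{h,i}.$$

**Observation 2.** *At the end, $\hat{\mathrm R}(y)-R=\sum_h\mathrm{Err}_h$. Between sweeps, every level $h$ satisfies*
$$2^hR_h\le R+\sum_{g<h}\mathrm{Err}_g .$$

*Proof.* The $i$-th important compaction on level $h$ changes the total weight of the important items by $2^hX_{h,i}$. Other compactions preserve this weight. This gives the first claim.

It also shows that the important weight inserted into level $h+1$ equals the important weight removed from level $h$ plus $\mathrm{Err}_h$. Hence $2^{h+1}R_{h+1}\le2^hR_h+\mathrm{Err}_h$, and the second claim follows from $R_0\le R$. ∎

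**Fact 1 (Hoeffding's inequality in maximal form [Hoe63]).** *If $X_1,\dots,X_T$ are independent uniform signs and $a>0$, then*
$$\Pr\Big[\max_{t\le T}|X_1+\dots+X_t|\ge a\Big]\le2e^{-a^2/(2T)}.$$

**Lemma 5 (The error bound).** *We have $\Pr[\,|\hat{\mathrm R}(y)-R|>\varepsilon R\,]<\delta$.*

*Proof.* If $R\le K$, then every pair with an important left item is skipped, and the estimate is exact. Otherwise, let $F\ge0$ be the integer with
$$2^F\le\frac{\varepsilon R}{4L}<2^{F+1}.$$

**The thresholds.** For $0\le h<F$, write $j=F-h$ and $k=\lceil j/L\rceil$, and put
$$T_h=2^{j+k},\qquad a_h=2^{j+2-k}.$$
Since $\lfloor F/L\rfloor-\lfloor h/L\rfloor\le k$, we have $c_F/c_h\le T_h$. Moreover,
$$\sum_{h<F}2^ha_h\le2^{F+2}\sum_{j\ge1}2^{-\lceil j/L\rceil}=2^{F+2}L\le\varepsilon R.\tag{1}$$
Let $\mathcal E$ be the event that $|X_{h,1}+\dots+X_{h,t}|\le a_h$ for all $h<F$ and all $t\le T_h$.

**The event $\mathcal E$ fails with probability less than $\delta$.** If $j\le L$, then $a_h=T_h$, so level $h$ cannot violate $\mathcal E$. If $j>L$, then $k-1\le j/L\le j/6$, and so
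$$\frac{a_h^2}{2T_h}=2^{j-3(k-1)}\ge2^{j/2}.$$
Put $u=2^{L/2}\ge\max(8,\ln\delta^{-1})$. For $j\ge L$, consecutive values of $2^{j/2}$ differ by more than $2$. Fact 1 and a union bound give
$$\Pr[\mathcal E\text{ fails}]\le\sum_{j>L}2\exp(-2^{j/2})\le2\sum_{i\ge1}e^{-u-2i}<e^{-u}\le\delta .$$

**On $\mathcal E$, we always have $\tau<c_F$.** We use induction over the sweeps. Initially $\tau=0$.

Suppose that $\tau<c_F$ at some moment between sweeps. Lemma 3(a) gives $t_h=0$ for $h\ge F$ and $t_h\le c_F/c_h\le T_h$ for $h<F$. By $\mathcal E$ and (1),
$$\sum_h|\mathrm{Err}_h|\le\varepsilon R.\tag{2}$$
Observation 2 now gives $2^hR_h\le2R$ for all $h$, and Lemma 3(b) gives $R_h=0$ for $h>F$.

Suppose that a sweep starts at this moment. Its steps (S1) and (S2) do not change any $R_h$. By Lemma 4, the new value of $\tau$ satisfies
$$K\tau\le R+10R\sum_{h=0}^F2^{\lfloor h/L\rfloor}\le21LR\cdot2^{\lfloor F/L\rfloor}=21L\cdot\frac{R}{2^F}\cdot c_F<\frac{168L^2}{\varepsilon}\,c_F\le Kc_F .$$
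This completes the induction.

Consequently, on $\mathcal E$, inequality (2) also holds at the end of the computation. Observation 2 then gives $|\hat{\mathrm R}(y)-R|\le\varepsilon R$. ∎

### 4.3 The time complexity

We keep all records (item, level, balance) in one linked list, and store its length together with $n$ and $m$.

**Lemma 6 (Time complexity).** *All updates and merges together take time*
$$O\big(N\cdot(\log\log\log\delta^{-1}+\log\log(\varepsilon N)+\log\varepsilon^{-1})\big).$$

*Proof.* There are $N-1$ merges, counting updates. Apart from its sweeps, a merge takes constant time: it concatenates two lists, and the new scale exceeds the larger old scale by at most one.

Consider a sweep on $q$ items, where $24Km\le q<48Km$. We sort the list by a stable merge sort. One pass, using an array indexed by the $O(Km)$ levels, links each item to its neighbors in its buffer and identifies the left items. The rest of the sweep takes constant time per item.

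The sweep thus takes time $O(q\log q)$, and it evicts at least $q/4$ items by Lemma 1. Each input item is evicted at most once, so the total time is $O(N\log(K\log(\varepsilon N)))$. Substituting the value of $K$ gives the claim. ∎

## 5 Discussion and open problems

The main simplification is that an important compaction may be paid for by small items of any level. Once this is allowed, the levels need no capacities of their own, and the space bound becomes a statement about a single sweep.

The factor $L^2$ in $K$ has two sources. One factor $L$ comes from adding the worst-case errors of the top levels in (1). The other comes from the sum $\sum_hc_hR_h$, because Lemma 3 allows each level to spend all of $\tau$. We do not know whether one of them can be removed. As explained in [DV26], this question is tied to the gap between $\log^2(\varepsilon N)$ and $\log^3(\varepsilon N)$ for deterministic summaries.

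We have not optimized the constants or implemented the sketch, so its practical performance remains to be tested.

## References

[Aga+13] P. K. Agarwal, G. Cormode, Z. Huang, J. M. Phillips, Z. Wei, and K. Yi. *Mergeable summaries.* ACM Transactions on Database Systems 38(4), 2013.

[Cor+05] G. Cormode, F. Korn, S. Muthukrishnan, and D. Srivastava. *Effective computation of biased quantiles over data streams.* ICDE 2005.

[Cor+23] G. Cormode, Z. Karnin, E. Liberty, J. Thaler, and P. Veselý. *Relative error streaming quantiles.* Journal of the ACM 70(5), 2023.

[CV20] G. Cormode and P. Veselý. *A tight lower bound for comparison-based quantile summaries.* PODS 2020.

[DV26] T. Domes and P. Veselý. *Almost optimal relative error streaming quantiles with full mergeability.* arXiv:2610.18347, 2026.

[GK01] M. Greenwald and S. Khanna. *Space-efficient online computation of quantile summaries.* SIGMOD 2001.

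[Gri+25] E. Gribelyuk, P. Sawettamalya, H. Wu, and H. Yu. *Near-optimal relative error streaming quantile estimation via elastic compactors.* SODA 2025. arXiv:2411.01384.

[Hoe63] W. Hoeffding. *Probability inequalities for sums of bounded random variables.* Journal of the American Statistical Association 58(301), 1963.

[Ivk+22] N. Ivkin, E. Liberty, K. Lang, Z. Karnin, and V. Braverman. *Streaming quantiles algorithms with small space and update time.* Sensors, 2022. arXiv:1907.00236.

[KLL16] Z. Karnin, K. Lang, and E. Liberty. *Optimal quantile approximation in streams.* FOCS 2016.

[MRL99] G. S. Manku, S. Rajagopalan, and B. G. Lindsay. *Random sampling techniques for space efficient online computation of order statistics of large datasets.* SIGMOD 1999.

[ZW07] Q. Zhang and W. Wang. *An efficient algorithm for approximate biased quantile computation in data streams.* CIKM 2007.
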